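\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}

\title[Higher Specht bases for the diagonal ideal]{Higher Specht bases for the diagonal ideal, Hessenberg varieties, and diagonal coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
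We construct bihomogeneous higher Specht bases, over $\CC[\xx]$, for all powers of the ideal of $\CC[\xx,\yy]$ generated by the diagonal alternants. The same method decomposes the cohomology of every regular semisimple Hessenberg variety into irreducible representations, with one explicit summand for each of Gasharov's tableaux. Both results come from a straightening law for Young symmetrizers applied to triangular bases.

We also give higher Specht bases for the diagonal coinvariant ring and for the Garsia--Haiman module of every partition. These last bases are homogeneous in $\yy$ but not in $\xx$.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $S_n$ acts \emph{diagonally} on $\CC[\xx,\yy]=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$ by permuting the pairs $(x_i,y_i)$. Haiman proved that the Garsia--Haiman module $\DR_\mu$ of a partition $\mu$ has dimension $n!$ \cite{H01}, and that the diagonal coinvariant ring $\DR_n$ has dimension $(n+1)^{n-1}$ \cite{H02}. Behind both theorems is the \textbf{diagonal ideal} $J$, which is generated by the alternating polynomials and whose blowup is the isospectral Hilbert scheme. A key step in \cite{H01} is that
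\begin{equation}\label{eq:J}
J^m=\bigcap_{i<j}(x_i-x_j,\;y_i-y_j)^m
\end{equation}
and that this ideal is a free module over $R:=\CC[\xx]$.

A \textbf{higher Specht basis} of an $S_n$-module is a basis that splits into blocks, with $S_n$ acting on each block as it does on the standard basis of a Specht module $V_\lambda$. We use the same term for a basis over $R$.

\begin{open}\label{prob}
Find higher Specht bases for the modules that arise from the diagonal action.
\end{open}

In one set of variables, such bases go back to Ariki, Terasoma and Yamada \cite{ATY}, and were extended in \cite{GR,CH,CGH}. Gillespie \cite{G} began the study of two sets of variables. She treated $\DR_\mu$ for hook shapes and $\DR_n$ for $n\le3$, and asked about general $\mu$ and $n$. A basis of $\DR_n$ not adapted to the irreducible decomposition is given in \cite{CO}. For Hessenberg varieties, Salois \cite{Sal} found higher Specht bases in special cases, and Cho, Hong and Lee \cite{CHL} studied the action of $S_n$ on the Bia\l ynicki-Birula classes.

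Our bases are indexed by the following tableaux, drawn in French notation. Let $h$ be a weakly increasing function on an interval of integers with $h(c)\ge c$, and write $c\prec c'$ if $c'>h(c)$. An \textbf{$h$-tableau} is a filling of a Young diagram whose rows increase under $\prec$, and in which no entry $c'$ directly above an entry $c$ satisfies $c'\prec c$. These are Gasharov's $P$-tableaux \cite{Gas}.

For any filling $S$, let $w(S)$ be the word obtained by reading the rows from left to right, starting with the bottom row. The Young symmetrizer $\varepsilon_\lambda$ and the permutations $\pi_T$ are recalled in Section \ref{sec:background}. Several statements are simplest after the action is twisted by the sign character, and Remark \ref{rem:twist} removes the twist.

Fix $m\ge1$. For $a\in\NN^n$ and $i<j$, put
\begin{equation}\label{eq:ea}
\delta_{ij}(a)=\begin{cases}a_i-a_j&\text{if }a_i\ge a_j,\\ a_j-a_i-1&\text{if }a_i<a_j,\end{cases}
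\qquad e_a=\prod_{i<j}(x_i-x_j)^{\max(m-\delta_{ij}(a),\,0)}.
\end{equation}
In Section \ref{sec:J} we obtain a polynomial $\sigma_a\in J^m$ with leading term $e_ay^a$ by applying an explicit sequence of multiplications and divided differences to $y^a$.

\begin{thm}\label{thm:J}
Let $h(c)=c+m$, and twist the diagonal action by $\sgn^{m+1}$. The polynomials
\[F_T^S=\pi_T\,\varepsilon_\lambda\,\sigma_{w(S)},\]
where $S$ is an $h$-tableau with entries in $\NN$ and $T$ is a standard Young tableau of the same shape $\lambda\vdash n$, form a higher Specht basis of $J^m$ over $R$. The polynomial $F_T^S$ is bihomogeneous. Its $\xx$-degree is $\deg e_{w(S)}$, and its $\yy$-degree is the sum of the entries of $S$.
\end{thm}

Now let $h:[n]\to[n]$, and let $Y_h$ be the regular semisimple Hessenberg variety, with Tymoczko's dot action on its cohomology \cite{Tym}. For a permutation $a$, let $\sigma_a$ denote instead the equivariant class of the closure of the cell of $Y_h$ indexed by $a^{-1}$.

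\begin{thm}\label{thm:Hess}
Twist the dot action by $\sgn$. The classes $\pi_T\varepsilon_\lambda\sigma_{w(S)}$, where $S$ is an $h$-tableau using each of $1,\dots,n$ once and $T$ is a standard Young tableau of the same shape $\lambda$, form a higher Specht basis of $H^*(Y_h)$. They also form one of the equivariant cohomology over $R$. The summand indexed by $S$ lies in degree $2d$, where $d$ counts the pairs $c<c'\le h(c)$ with $c$ in a lower row than $c'$.
\end{thm}

The graded character that follows from Theorem \ref{thm:Hess} is known \cite{SW,BC,GP}, although we do not use it. The new content is the decomposition itself. Likewise, the freeness and the character of $J^m$ are known \cite{H01,H02,CM}.

Finally we consider the two families that Gillespie asked about. For $u\in\NN^n$ put
\begin{equation}\label{eq:Pu}
P_u=\det\left(e^{u_ix_i}\,\frac{y_i^{\,j-u_i}}{(j-u_i)!}\right)_{1\le i\le n,\ 0\le j\le n-1},
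\end{equation}
where entries with $j<u_i$ are zero. The exponentials become polynomials in $\DR_n$ and $\DR_\mu$, since each $x_i$ is nilpotent there. Recall that $u$ is a \textbf{parking function} if some rearrangement of it satisfies $u_i\le i-1$ for all $i$.

\begin{thm}\label{thm:DR}
Twist the diagonal action by $\sgn$.
\begin{enumerate}
\item The $P_u$, for $u$ a parking function, form a basis of $\DR_n$ that is permuted by $S_n$. The elements $\pi_T\varepsilon_\lambda P_{w(S)}$ form a higher Specht basis of $\DR_n$, where $S$ is semistandard of shape $\lambda$, the word $w(S)$ is a parking function, and $T$ is standard of shape $\lambda$.
\item For every partition $\mu$ of $n$, the elements defined in \eqref{eq:GH}, indexed by pairs of standard Young tableaux of the same shape, form a higher Specht basis of $\DR_\mu$.
\end{enumerate}
All of these elements are homogeneous in $\yy$.
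\end{thm}

Theorem \ref{thm:DR} falls short of Gillespie's goal in one important respect. Its bases are not homogeneous in $\xx$, so they give no rule for the $q,t$-Kostka polynomials or for the Schur expansion of $\nabla e_n$. Theorems \ref{thm:J} and \ref{thm:Hess} keep all of the gradings.

Section \ref{sec:background} fixes notation, and Section \ref{sec:general} proves the straightening law. Sections \ref{sec:Hess}, \ref{sec:J} and \ref{sec:DR} prove Theorems \ref{thm:Hess}, \ref{thm:J} and \ref{thm:DR}, respectively. Section \ref{sec:future} lists some questions.

\section{Definitions and background}\label{sec:background}

\subsection{Young symmetrizers}

For a subgroup $U\subseteq S_n$, write $\beta(U)=\sum_{u\in U}u$ and $\alpha(U)=\sum_{u\in U}\sgn(u)u$. Let $T_\lambda$ be the standard tableau of shape $\lambda$ with $w(T_\lambda)=12\cdots n$, and let $R_\lambda$ and $C_\lambda$ be its row and column groups. Set
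\[\varepsilon_\lambda=\alpha(C_\lambda)\beta(R_\lambda).\]
For a standard tableau $T$ of shape $\lambda$, let $\pi_T$ be the permutation taking $T_\lambda$ to $T$. Let $f^\lambda=\dim V_\lambda$.

\begin{lemma}\label{lem:young}
Let $M$ be a finite-dimensional $S_n$-module.
\begin{enumerate}
\item The multiplicity of $V_\lambda$ in $M$ is $\dim\varepsilon_\lambda M$. If $g$ runs over a basis of $\varepsilon_\lambda M$ for each $\lambda$, and $T$ runs over the standard tableaux of shape $\lambda$, then the vectors $\pi_Tg$ form a higher Specht basis of $M$.
\item If $K$ is a set of $\lambda_r+1$ labels lying in rows $r$ and $r+1$ of $T_\lambda$, then $\varepsilon_\lambda\beta(S_K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\varepsilon_\lambda$ kills every irreducible other than $V_\lambda$, and its image in $V_\lambda$ is spanned by the polytabloid of $T_\lambda$ \cite{James}. This gives (1). For $\rho\in R_\lambda$, two elements of $\rho K$ share a column, so $\alpha(C_\lambda)\,\rho\,\beta(S_K)=0$. This gives (2).
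\end{proof}

\begin{remark}\label{rem:twist}
Suppose that $g\neq0$ lies in $\varepsilon_\lambda(M\otimes\sgn)$. For the original action on $M$, the vector $g$ generates a copy of $V_{\lambda'}$ and is fixed by $C_\lambda$. The vector $\alpha(R_\lambda)g$, computed in $M$, is nonzero because $\varepsilon_\lambda^2\ne0$. It is therefore the polytabloid of the transpose of $T_\lambda$ in that copy. So a higher Specht basis of $M\otimes\sgn$ yields one of $M$, with the same degrees.
\end{remark}

\subsection{Counting tableaux}

\begin{prop}[Gasharov]\label{prop:count}
Let $\nu$ be a multiset of $n$ letters. The sum of $f^{\sh(S)}$, over all $h$-tableaux $S$ with entries $\nu$, equals the number of words with letters $\nu$.
\end{prop}

\begin{proof}
Replace each letter $c$ by $\nu_c$ incomparable copies. The resulting poset $P$ is $(\mathbf 3+\mathbf 1)$-free. By \cite{Gas}, the coefficient of $s_\lambda$ in the chromatic symmetric function of its incomparability graph is the number of $P$-tableaux of shape $\lambda$. A squarefree monomial has coefficient $n!$ in that function and $f^\lambda$ in $s_\lambda$. Compare the two expressions and divide by $\prod_c\nu_c!$.
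\end{proof}

\subsection{An order on words}

For $a\in\ZZ^n$, $0\le k\le n$ and $c\in\ZZ$, define
\[\Phi_{k,c}(a)=\sum_{i\le k}(a_i+1-c)_++\sum_{i>k}(a_i-c)_+,\qquad\text{where } t_+=\max(t,0).\]
The difference $\Phi_{k,c}(a)-\Phi_{k-1,c}(a)$ is $1$ if $a_k\ge c$ and $0$ otherwise, so these numbers determine $a$. For words with the same sum, write $b\le a$ if $\Phi_{k,c}(b)\le\Phi_{k,c}(a)$ for all $k$ and $c$. On permutations this is the Bruhat order. Taking $k=c=0$ shows that $b\le a\in\NN^n$ implies $b\in\NN^n$.

\begin{lemma}\label{lem:order}
Let $U\subseteq S_n$ be a Young subgroup whose blocks are intervals. Let $a^-$ and $a^+$ be obtained from $a$ by sorting each block into increasing and decreasing order, respectively.
\begin{enumerate}
\item We have $b\in Ua$ if and only if $a^-\le b\le a^+$.
\item If $b\le a$, then $b^-\le a^-$ and $b^+\le a^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
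Let $(k_0,k_1]$ be a block. The numbers $\Phi_{k_0,c}$ and $\Phi_{k_1,c}$ are $U$-invariant, and their differences record the multiset of letters in the block. For $k_0\le k\le k_1$, the largest and smallest values of $\Phi_{k,c}$ on $Ua$ are
\begin{align*}
\Phi_{k,c}(a^+)&=\min\big(\Phi_{k_0,c}(a)+k-k_0,\ \Phi_{k_1,c}(a)\big),\\
\Phi_{k,c}(a^-)&=\max\big(\Phi_{k_0,c}(a),\ \Phi_{k_1,c}(a)-k_1+k\big).
\end{align*}
Both statements follow.
\end{proof}

\section{A straightening law in two sets of variables}\label{sec:general}

Fix $h$ and a finite $S_n$-stable set $\Omega$ of words with the same sum. Let $\M$ be a graded $R$-submodule of $\bigoplus_{a\in\Omega}R\,y^a$ that is stable under the diagonal action. The action may be twisted by $\sgn$. We write $f=\sum_af_ay^a$, and call $\{a:f_a\neq0\}$ the \textbf{support} of $f$. Put $\mm=(x_1,\dots,x_n)$, $s_i=(i\ \,i{+}1)$ and $\xi_i=x_i-x_{i+1}$.

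\begin{definition}\label{def:adm}
We call $\M$ \textbf{$h$-admissible} if there are homogeneous elements $\sigma_a\in\M$ and nonzero $e_a\in R$, for $a\in\Omega$, with the following properties.
\begin{enumerate}
\item[(A1)] The element $\sigma_a$ is supported on $\{b\le a\}$, and its coefficient at $a$ is $e_a$. If $a$ is maximal in the support of some $f\in\M$, then $e_a$ divides $f_a$.
\item[(A2)] Let $a_i<a_{i+1}$. Then $s_i(e_a)=\pm e_{s_ia}$ if $a_i\prec a_{i+1}$, and $s_i(e_a)=\pm\xi_ie_{s_ia}$ otherwise.
\item[(A3)] Let $a_i\le a_{i+1}$ and $a_i\not\prec a_{i+1}$. If $f\in\M$ is fixed by $s_i$ and supported on $\{b\le s_ia\}$, then $\xi_ie_{s_ia}$ divides $f_{s_ia}$.
\end{enumerate}
\end{definition}

For an order ideal $Y\subseteq\Omega$, let $\M_Y$ consist of the elements supported on $Y$. By (A1), the $\sigma_b$ with $b\in Y$ form an $R$-basis of $\M_Y$. In particular $\dim\M/\mm\M=|\Omega|$.

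\begin{lemma}\label{lem:linked}
Suppose that $a_i\le a_{i+1}$ and $a_i\not\prec a_{i+1}$, and write $s=s_i$. Then $Y=\{b<sa:b\ne a\}$ is an order ideal, and both $(1+s)\sigma_a$ and $(1+s)\sigma_{sa}$ lie in $\mm\M+\M_Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:order}, the set $\{b\le sa\}$ is $s$-stable and no word lies strictly between $a$ and $sa$. So $Y$ is an order ideal. Moreover, an $s$-invariant element supported on $\{b\le sa\}$ lies in $\M_Y$ as soon as its coefficient at $sa$ vanishes.

The coefficient of $(1+s)\sigma_{sa}$ at $sa$ has the same degree as $e_{sa}$, and by (A3) it is divisible by $\xi_ie_{sa}$. It is therefore zero, and $(1+s)\sigma_{sa}\in\M_Y$. This finishes the case $a=sa$.

Now let $a\ne sa$. By the previous paragraph, $\xi_i(1-s)\sigma_{sa}$ is an $s$-invariant element of $\mm\M$ with coefficient $2\xi_ie_{sa}$ at $sa$. By (A2), the invariant element $(1+s)\sigma_a$ has coefficient $\pm\xi_ie_{sa}$ there. Hence $(1+s)\sigma_a\mp\frac12\xi_i(1-s)\sigma_{sa}\in\M_Y$.
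\end{proof}

\begin{prop}[Straightening]\label{prop:straight}
Let $\M$ be $h$-admissible and let $\lambda\vdash n$. Modulo $\mm\M$, every $\varepsilon_\lambda\sigma_a$ is a linear combination of the elements $\varepsilon_\lambda\sigma_{w(S)}$, where $S$ is an $h$-tableau of shape $\lambda$ with $w(S)\in\Omega$.
\end{prop}

\begin{proof}
Regard each word as a filling of $\lambda$, and let $a^-$ be the result of sorting the rows of $a$. Call $b$ \emph{earlier} than $a$ if $b^-<a^-$, or if $b^-=a^-$ and $b<a$. By Lemma \ref{lem:order}(2), every $b<a$ is earlier than $a$.

Suppose that $a$ is not an $h$-tableau. By induction, it suffices to express $\varepsilon_\lambda\sigma_a$ modulo $\mm\M$ in terms of the $\varepsilon_\lambda\sigma_b$ with $b$ earlier than $a$. We use repeatedly that $\varepsilon_\lambda s=\varepsilon_\lambda$ for $s\in R_\lambda$, and that $\mm\M$ is $S_n$-stable.

\emph{Case 1: $a_i>a_{i+1}$ for some $s=s_i\in R_\lambda$.} If $a_{i+1}\prec a_i$, then (A2) shows that $\sigma_a\mp s\sigma_{sa}$ is supported on $\{b<a\}$. Otherwise, Lemma \ref{lem:linked} applied to $sa$ shows that $(1+s)\sigma_a\in\mm\M+\M_{\{b<a\}}$. In either case, applying $\varepsilon_\lambda$ gives the required expression.

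\emph{Case 2: $a=a^-$, and $a_i\not\prec a_{i+1}$ for some $s=s_i\in R_\lambda$.} Apply $\varepsilon_\lambda$ to the statement $(1+s)\sigma_a\in\mm\M+\M_Y$ of Lemma \ref{lem:linked}. Every $b\in Y$ satisfies $b^-\le a$. Equality would give $a\le b\le sa$, which is impossible for $b\in Y$. So every $b\in Y$ is earlier than $a$.

\emph{Case 3: every row is a $\prec$-chain.} Then there are $r$ and $k$ such that the entry in row $r+1$ and column $k$ is $\prec$ the entry below it. Let $A$ be the set of labels of $T_\lambda$ in row $r$ and columns $k,\dots,\lambda_r$. Let $B$ be the set of labels in row $r+1$ and columns $1,\dots,k$. Then $K=A\cup B$ is an interval of $\lambda_r+1$ labels. The letters of $a$ on $K$ form a $\prec$-chain, in which the letters on $B$ come first.

Let $a'$ and $a''$ be obtained from $a$ by sorting the letters on $K$ increasingly and decreasingly. The word $a''$ only reverses the letters on $A$ and the letters on $B$, so $(a'')^-=a$. Put
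\[g=\beta(S_K)\,\sigma_{a'}.\]
Then $\varepsilon_\lambda g=0$ by Lemma \ref{lem:young}(2), and $g$ is supported on $\{b\le a''\}$ by Lemma \ref{lem:order}.

We compute the coefficient of $\beta(R_\lambda)g$ at $a$. The support of $\sigma_{a'}$ meets the free orbit $S_Ka$ only in $a'$. All letters on $K$ are comparable under $\prec$, so repeated use of (A2) gives $g_a=\pm e_a$.

Next, suppose that $b\in R_\lambda a$ lies in the support of $g$. Then $a'\le a\le b\le a''$, so $b\in S_Ka$, and hence $b\in(S_A\times S_B)a$. The group $S_A\times S_B$ fixes $g$, and $R_\lambda$ acts freely on the orbit of $a$. So the coefficient of $\beta(R_\lambda)g$ at $a$ is $\pm|A|!\,|B|!\,e_a$.

The coefficient of $\beta(R_\lambda)\sigma_a$ at $a$ is $e_a$, because $a$ is the minimum of its orbit. Therefore
\[\beta(R_\lambda)g\mp|A|!\,|B|!\,\beta(R_\lambda)\sigma_a\]
is $R_\lambda$-invariant, is supported on $\{b:b^-\le a\}$, and vanishes at $a$. So it is supported on the order ideal $\{b:b^-<a\}$. Applying $\varepsilon_\lambda$ kills the first term and gives the required expression.
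\end{proof}

\begin{thm}\label{thm:general}
Let $\M$ be $h$-admissible. Let $S$ range over the $h$-tableaux with $w(S)\in\Omega$, and let $T$ range over the standard tableaux of the same shape $\lambda$. Then the elements $\pi_T\varepsilon_\lambda\sigma_{w(S)}$ form a higher Specht basis of $\M$ over $R$, and their images form one of $\M/\mm\M$.
\end{thm}

\begin{proof}
Let $N_\lambda$ be the number of such tableaux $S$ of shape $\lambda$. By Proposition \ref{prop:straight} and Lemma \ref{lem:young}(1), the multiplicity of $V_\lambda$ in $\M/\mm\M$ is at most $N_\lambda$. By Proposition \ref{prop:count},
\[\sum_\lambda f^\lambda N_\lambda=|\Omega|=\dim\M/\mm\M.\]
So equality holds for every $\lambda$, and the elements $\varepsilon_\lambda\sigma_{w(S)}$ give a basis of $\varepsilon_\lambda(\M/\mm\M)$. Lemma \ref{lem:young}(1) now gives the higher Specht basis of $\M/\mm\M$.

Each $\varepsilon_\lambda\sigma_{w(S)}$ is nonzero, so it generates a copy of $V_\lambda$ in $\M$ itself. Finally, homogeneous lifts of a basis of $\M/\mm\M$ form a basis of the free graded module $\M$.
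\end{proof}

\section{Regular semisimple Hessenberg varieties}\label{sec:Hess}

Let $h:[n]\to[n]$, and let $D$ be a diagonal matrix with distinct eigenvalues. The variety $Y_h$ consists of the complete flags $F_\bullet$ in $\CC^n$ with $DF_c\subseteq F_{h(c)}$ for all $c$. We use the following facts from \cite{DPS,Tym}; see also \cite{CHL}.

The torus-equivariant cohomology of $Y_h$ is the ring of tuples $(f_w)_{w\in S_n}$ of elements of $R$ such that
\[f_w\equiv f_{w\,(c\ c')}\pmod{x_{w(c)}-x_{w(c')}}\qquad\text{whenever }c<c'\le h(c).\]
The dot action is $(\pi f)_w=\pi(f_{\pi^{-1}w})$, and $H^*(Y_h)$ is the quotient of this ring by $\mm$. The variety $Y_h$ is smooth, and it meets each Schubert cell in an affine space. The class of the closure of the cell of $w$ is supported on the Bruhat interval below $w$. Up to sign, its value at $w$ is the product of the $x_{w(c)}-x_{w(c')}$ over the pairs $c<c'\le h(c)$ with $w(c)<w(c')$.

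\begin{proof}[Proof of Theorem \ref{thm:Hess}]
Identify $(f_w)$ with $\sum_wf_wy^a$, where $a$ is the word of $w^{-1}$. This turns the dot action into the diagonal action, which we twist by $\sgn$. Take $\Omega$ to be the set of permutations. The class $\sigma_a$ has leading coefficient
\[e_a=\pm\prod_{i<j,\ \ a_i<a_j\le h(a_i)}(x_i-x_j).\]

Suppose that $a$ is maximal in the support of $f$. For each factor $x_i-x_j$ of $e_a$ we have $(i\ j)a>a$, so $f_{(i\,j)a}=0$ and $x_i-x_j$ divides $f_a$. This proves (A1). Property (A2) is immediate from the formula for $e_a$.

For (A3), invariance under the twisted action gives
\[f_{s_ia}=-s_i(f_a)\equiv-f_a\equiv-f_{s_ia}\pmod{\xi_i}.\]
So $\xi_i$ divides $f_{s_ia}$. By (A1), so does $e_{s_ia}$, which is prime to $\xi_i$.

Theorem \ref{thm:general} now applies. The degree of $e_{w(S)}$ is the stated number $d$, because two entries $c<c'\le h(c)$ never share a row of $S$.
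\end{proof}

\section{A higher Specht basis for the powers of the diagonal ideal}\label{sec:J}

Fix $m\ge1$, and let $e_a$ be as in \eqref{eq:ea}. We work in $\mathcal O=R[y_1^{\pm1},\dots,y_n^{\pm1}]$, and write $I_{ij}=(x_i-x_j,\,y_i-y_j)\subseteq\mathcal O$. The powers of $I_{ij}$ are primary ideals. So by \eqref{eq:J}, $J^m$ consists of the polynomials that lie in every $I_{ij}^m$.

Triangular bases of $J^m$ arise geometrically from the cells of affine Springer fibers \cite{GKM,Kiv}. We give a direct formula instead. It is modeled on the straight-line diagrams in Webster's presentation of Coulomb branch algebras \cite{Web}.

\subsection{Leading coefficients}

Let $v\in\mathbb R^n$, and assume that no difference $v_i-v_j$ with $i\ne j$ is an integer. For real $\theta$, put
\[\Phi^v_\theta(b)=\sum_i\lfloor b_i+v_i-\theta\rfloor_+ .\]
For words with the same sum, write $b\le_va$ if $\Phi^v_\theta(b)\le\Phi^v_\theta(a)$ for all $\theta$. This partial order depends only on the integers $\lfloor v_i-v_j\rfloor$.

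Put $\epsilon=(e^{-1},e^{-2},\dots,e^{-n})$. The functions $\Phi^\epsilon_\theta$ are exactly the functions $\Phi_{k,c}$, so $\le_\epsilon$ is the order $\le$. Note also that $\delta_{ij}(a)=\lfloor\,|a_i+\epsilon_i-a_j-\epsilon_j|\,\rfloor$.

The \textbf{$(i,j)$-line} through $a$ is the set of words obtained by changing $a_i$ and $a_j$ while preserving their sum.

\begin{lemma}\label{lem:line}
On an $(i,j)$-line, $\le_v$ is the total order given by the size of $|b_i+v_i-b_j-v_j|$.
\end{lemma}

\begin{proof}
Along the line, the two integers $\lfloor b_i+v_i-\theta\rfloor$ and $\lfloor b_j+v_j-\theta\rfloor$ have constant sum. Their maximum weakly increases with $|b_i+v_i-b_j-v_j|$. Now use the convexity of $t\mapsto t_+$.
\end{proof}

\begin{lemma}\label{lem:div}
Twist the diagonal action by $\sgn^{m+1}$, and let $h(c)=c+m$. Then the divisibility statement in (A1) holds for $J^m$, and so do (A2) and (A3).
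\end{lemma}

\begin{proof}
Let $a$ be maximal in the support of $f\in J^m$. Fix $i<j$, and put $\delta=\delta_{ij}(a)$. The part of $f$ on the $(i,j)$-line through $a$ lies in $I_{ij}^m$, because this ideal is homogeneous for the grading by lines. By Lemma \ref{lem:line}, that part is supported on $\delta+1$ consecutive points of the line. So it is a monomial in $\yy$ times
\begin{equation}\label{eq:line}
\sum_{r=0}^{\delta}g_r(\xx)\,(y_i-y_j)^r(y_i+y_j)^{\delta-r}.
\end{equation}
Membership in $I_{ij}^m$ says that $(x_i-x_j)^{m-r}$ divides $g_r$ for all $r\le m$. Hence $(x_i-x_j)^{\max(m-\delta,0)}$ divides $f_a$. As this holds for every pair, $e_a$ divides $f_a$.

For (A2), let $d=a_{i+1}-a_i\ge1$. Then $\delta_{i,i+1}(a)=d-1$ and $\delta_{i,i+1}(s_ia)=d$, while the other exponents in \eqref{eq:ea} are only permuted. Since $a_i\prec a_{i+1}$ means $d>m$, this gives (A2).

For (A3), let $d=a_{i+1}-a_i$, so that $0\le d\le m$. Write the part of $f$ on the $(i,i+1)$-line through $s_ia$ in the form \eqref{eq:line}, with $\delta=d$. The monomial factor is symmetric in $y_i$ and $y_{i+1}$. Write $g_d=\xi_i^{m-d}g$. Invariance under the twisted action says that $(-1)^{m+1+d}s_i(g_d)=g_d$, that is, $s_i(g)=-g$. So $\xi_i$ divides $g$, and $\xi_i^{m-d+1}$ divides every $g_r$. It therefore divides $f_{s_ia}$. Since $e_{s_ia}$ divides $f_{s_ia}$ and contains $\xi_i$ exactly $m-d$ times, (A3) follows.
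\end{proof}

\subsection{The polynomials $\sigma_a$}

For $k\in\ZZ$, let $s_{ij}^k$ be the involution of $\mathcal O$ that applies the untwisted transposition $(i\ j)$ and then multiplies by $(y_j/y_i)^k$. For $p\ge0$, define
\[L_{ij}^{p,k}=\big\{f\in I_{ij}^p:\ f+(-1)^ps_{ij}^kf\in(x_i-x_j)I_{ij}^p\big\}.\]

\begin{lemma}\label{lem:L}
We have $(x_i-x_j)I_{ij}^p\subseteq L_{ij}^{p,k}\subseteq I_{ij}^{p+1}$. Both $I_{ij}^p$ and $L_{ij}^{p,k}$ are $R$-modules. If $f\in\mathcal O$ and $(x_r-x_t)f$ lies in one of these two modules, for a pair $\{r,t\}\ne\{i,j\}$, then so does $f$.
\end{lemma}

\begin{proof}
Write $s=s_{ij}^k$ and $I=I_{ij}$. The first inclusion is clear. The second holds because $s$ acts on $I^p/I^{p+1}$ by $(-1)^p$. For $g\in R$ and $f\in I^p$, we have
\[(1+(-1)^ps)(gf)\equiv g\,(1+(-1)^ps)f\pmod{(x_i-x_j)I^p}.\]
The remaining statements follow from this congruence, because $x_r-x_t$ is a nonzerodivisor modulo $I^p$ and modulo $(x_i-x_j)I^p$.
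\end{proof}

Fix $a\in\NN^n$, and put $z=a+\epsilon$. For $0<\tau\le1$, define
\[v=v(\tau)=\tau z-a,\qquad Z_{ij}(\tau)=\{k\in\ZZ:\ |v_i-v_j-k|<\tau m\}.\]
An \emph{event} for the pair $i<j$ is a time at which $v_i-v_j$ or $v_i-v_j\pm\tau m$ is an integer. The numbers $1,\epsilon_1,\dots,\epsilon_n$ are linearly independent over $\mathbb Q$. So distinct events occur at distinct times, and none occurs at $\tau=1$.

\begin{definition}\label{def:sigma}
Start with $f=y^a\prod(x_i-x_j)$, where the product is over the pairs $i<j$ with $|z_i-z_j|<m$. Let $\tau$ increase from $0$ to $1$, and change $f$ as follows.
\begin{enumerate}
\item When $|Z_{ij}|$ changes from even to odd, multiply $f$ by $x_i-x_j$.
\item When $v_i-v_j$ passes an integer $k$, put $p=\lfloor\tau m\rfloor$ and replace $f$ by
\[\frac{f+(-1)^ps_{ij}^kf}{x_i-x_j}.\]
\end{enumerate}
The final value of $f$ is $\sigma_a$.
\end{definition}

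For example, when $n=2$ and $m=1$ we get $\sigma_{00}=x_1-x_2$, $\sigma_{10}=y_1-y_2$ and $\sigma_{02}=y_2^2-y_1y_2$.

\begin{prop}\label{prop:sigma}
The element $\sigma_a$ is a bihomogeneous polynomial in $J^m$. It is supported on $\{b\le a\}$, and its coefficient at $a$ is $e_a$.
\end{prop}

\begin{proof}
\emph{Membership.} We claim that at all times $f$ satisfies the following condition for each pair $i<j$:
\[f\in I_{ij}^p\ \text{ if }|Z_{ij}|=2p,\qquad f\in L_{ij}^{p,k}\ \text{ if }Z_{ij}=\{k-p,\dots,k+p\}.\]
For small $\tau$, the set $Z_{ij}$ has one element if $|z_i-z_j|<m$, and it is empty otherwise. So the claim holds at the start. By Lemma \ref{lem:L}, it persists whenever some $|Z_{ij}|$ changes by one.

Suppose that $v_i-v_j=k$ is an integer. Then $Z_{ij}=\{k-p,\dots,k+p\}$ with $p=\lfloor\tau m\rfloor$. Put $s=s_{ij}^k$. The quotient $g$ formed in step (2) lies in $I_{ij}^p$ and satisfies $g+(-1)^psg=0$. So it meets the condition for $\{i,j\}$.

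For any other index $l$, we have $Z_{jl}=Z_{il}-k$ and $s\,s_{il}^{k'}\,s=s_{jl}^{k'-k}$. Thus $s$ exchanges the conditions for $\{i,l\}$ and $\{j,l\}$. It preserves the conditions for pairs disjoint from $\{i,j\}$. Hence the numerator of $g$ meets all of these conditions, and by Lemma \ref{lem:L} so does $g$. This proves the claim. At $\tau=1$ every $Z_{ij}$ has $2m$ elements, so $\sigma_a\in\bigcap I_{ij}^m$.

\emph{Support.} We claim that between events, $f$ is supported on $\{b\le_va\}$. Only step (2) needs attention. Let $v$ and $v'$ be the points just before and just after that step. The involution $s$ acts on exponents, and at the moment of the step $sb+v$ is obtained from $b+v$ by exchanging coordinates $i$ and $j$. So all the functions $\Phi_\theta$ are $s$-invariant and unchanged by the step, apart from those with $\theta$ lying between $v_i$ and $v_j$ modulo $1$.

Take such a $\theta$ for $v'$, and take $\theta_-<\theta<\theta_+$ just outside that short interval. Passing from $\theta_-$ to $\theta$ lowers $\Phi^{v'}(b)$ by $0$ or $1$, and so does passing from $\theta$ to $\theta_+$. Hence for every word $b$,
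\begin{equation}\label{eq:lift}
\Phi^{v'}_\theta(b)\le\min\big(\Phi^{v'}_{\theta_-}(b),\ \Phi^{v'}_{\theta_+}(b)+1\big).
\end{equation}
The distance between $a_i+v_i'$ and $a_j+v'_j$ is $\tau|z_i-z_j|$, which has just passed a positive integer. So the second of the two drops belongs to the larger of these coordinates. For $b=a$ it is therefore at least as large as the first drop, and \eqref{eq:lift} is an equality.

Thus $b\le_va$ implies both $b\le_{v'}a$ and $sb\le_{v'}a$, which proves the claim. At the end $v=\epsilon$, so $\sigma_a$ is supported on $\{b\le a\}\subseteq\NN^n$. In particular, $\sigma_a$ is a polynomial. Every step preserves bihomogeneity.

\emph{Leading coefficient.} Just before step (2), the distance $\tau|z_i-z_j|$ is slightly less than a positive integer. The corresponding distance for $sa$ is slightly more than that integer. By Lemma \ref{lem:line} we have $sa>_va$, so $sa$ is not in the support of $f$. Hence step (2) simply divides $f_a$ by $x_i-x_j$.

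Put $d=|z_i-z_j|$. Step (2) occurs $\lfloor d\rfloor$ times for this pair. The parity of $|Z_{ij}|$ changes $\lfloor d+m\rfloor+\lfloor|d-m|\rfloor$ times. If $d<m$, count the initial factor $x_i-x_j$ as one more change. The total number of changes is then $2\max(m,\lfloor d\rfloor)$, and half of them are multiplications. So the final exponent of $x_i-x_j$ in $f_a$ is $\max(m-\lfloor d\rfloor,0)$. Since $\lfloor d\rfloor=\delta_{ij}(a)$, the coefficient at $a$ is $e_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Fix a $\yy$-degree, and let $\Omega$ be the set of words in $\NN^n$ with that sum. By Lemma \ref{lem:div} and Proposition \ref{prop:sigma}, the part of $J^m$ in that $\yy$-degree is $h$-admissible. Apply Theorem \ref{thm:general}.
\end{proof}

\begin{example}
Let $n=3$ and $m=1$. Let $S$ have bottom row $0,2$ and top row $0$, so that $w(S)=020$ and $e_{020}=x_1-x_3$. Theorem \ref{thm:general} allows any choice of $\sigma_{020}$ satisfying (A1), such as $(x_1-x_3)(y_2-y_1)(y_2-y_3)$. With this choice,
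\[\varepsilon_{(2,1)}\sigma_{020}=(y_1+y_3-2y_2)\big((x_2-x_3)(y_1-y_3)-(x_1-x_3)(y_2-y_3)\big).\]
This polynomial generates a copy of $V_{(2,1)}$ in $J$, in bidegree $(1,2)$.
\end{example}

\section{Diagonal coinvariants and Garsia--Haiman modules}\label{sec:DR}

The ring $\DR_n$ is $\CC[\xx,\yy]/I_n$, where $I_n$ is generated by the sums $\sum_ix_i^ry_i^s$ with $r+s>0$. For $\mu\vdash n$, let $k_0\ge k_1\ge\cdots$ be the column heights of $\mu$, and call $(p,q)$ a cell of $\mu$ if $0\le q<k_p$. Put $\Delta_\mu=\det(x_i^py_i^q)$, with one column for each cell. Then $\DR_\mu=\CC[\xx,\yy]/I_\mu$, where $I_\mu$ consists of the polynomials $g$ with $g(\partial)\Delta_\mu=0$.

For the standard Hermitian product, $I_n^\perp$ is the space of polynomials killed by all $\sum_i\partial_{x_i}^r\partial_{y_i}^s$ with $r+s>0$, and $I_\mu^\perp$ is spanned by the derivatives of $\Delta_\mu$. By \cite{H01,H02}, these spaces have dimensions $(n+1)^{n-1}$ and $n!$.

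For nonzero $f\in\CC[[\xx]][\yy]$, let $f_\downarrow$ be its nonzero component of lowest $\xx$-degree. For a finite-dimensional subspace $N$, let $N_\downarrow$ be the span of all $f_\downarrow$ with $f\in N$. Then $\dim N_\downarrow=\dim N$. The next observation is the ``least interpolation'' principle of de Boor and Ron \cite{dBR}.

\begin{lemma}\label{lem:least}
Let $I$ be $I_n$ or $I_\mu$. If $N_\downarrow\subseteq I^\perp$, then the map $N\to\CC[\xx,\yy]/I$ is injective.
\end{lemma}

\begin{proof}
If a nonzero $f\in N$ maps to zero, then each of its $\xx$-homogeneous components lies in $I$. So $f_\downarrow\in I\cap I^\perp=0$, a contradiction.
\end{proof}

We also need the classical straightening law for the permutation action of $S_n$ on words \cite{James}. Here $b^-$ again denotes the result of sorting the rows of $b$.

\begin{lemma}\label{lem:classical}
For any word $b$, the vector $\varepsilon_\lambda b$ is a linear combination of vectors $\varepsilon_\lambda w(S)$, where $S$ is semistandard, has the same letters as $b$, and satisfies $w(S)\le b^-$. The vectors $\varepsilon_\lambda w(S)$, for $S$ semistandard, are linearly independent.
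\end{lemma}

\begin{proof}
We may assume that $b=b^-$. If $b$ is not semistandard, choose $K$ as in Case 3 of Proposition \ref{prop:straight}, at a place where a column fails to increase. In the relation $\varepsilon_\lambda\beta(S_K)b=0$, every word $b'$ has $(b')^-\le b$. The terms with $(b')^-=b$ add up to a positive multiple of $\varepsilon_\lambda b$. This gives the first statement by induction. The second then follows from Young's rule.
\end{proof}

\subsection{Parking functions}

The following computation is a form of the deformation used by Feigin and Loktev \cite{FL}.

\begin{proof}[Proof of Theorem \ref{thm:DR}(1)]
The terms of the determinant \eqref{eq:Pu} involve distinct monomials in $\yy$. So $P_u\neq0$ exactly when $u$ is a parking function, and then $P_u$ has $\yy$-degree $\binom n2-\sum_iu_i$. The nonzero $P_u$ involve distinct exponentials, so they span a space $N$ of dimension $(n+1)^{n-1}$. Permuting the variables permutes the rows, so $\pi P_u=P_{\pi u}$ for the twisted action.

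Put $H_i=\partial_{x_i}+y_i\partial_{y_i}$. The operator $\partial_{y_i}^sH_i^r$ sends the $(i,j)$ entry of \eqref{eq:Pu} to $j^r$ times the $(i,j-s)$ entry, and to zero if $j<s$. So $\sum_i\partial_{y_i}^sH_i^r$ acts on $P_u$ by column operations. It kills $N$ when $s>0$, and it acts on $N$ by a scalar when $s=0$.

For $f\in N$ and $r+s>0$, taking the lowest possible $\xx$-degree gives $\sum_i\partial_{x_i}^r\partial_{y_i}^sf_\downarrow=0$. Thus $N_\downarrow\subseteq I_n^\perp$. By Lemma \ref{lem:least} and the dimension count, $N\to\DR_n$ is an isomorphism. The higher Specht basis now follows from Lemmas \ref{lem:classical} and \ref{lem:young}(1).
\end{proof}

\subsection{Arbitrary partitions}

Let $\Psi=\det(e^{px_i}y_i^q)$, with one column for each cell $(p,q)$ of $\mu$. Expanding the determinant gives
\[\Psi=\sum_u\Psi_u,\qquad\Psi_u=\pm\,e^{u_1x_1+\dots+u_nx_n}\prod_{i<j,\ u_i=u_j}(y_i-y_j),\]
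where $u$ runs over the words with $k_p$ letters equal to $p$.

Order the pairs $(p,c)\in\NN^2$ lexicographically. For a word $b=((u_1,c_1),\dots,(u_n,c_n))$ in these pairs, with $u$ as above, put
\[Q_b=\partial_{y_1}^{c_1}\cdots\partial_{y_n}^{c_n}\Psi_u.\]
For the twisted action, $\pi Q_b=Q_{\pi b}$.

Cut $1,\dots,n$ into consecutive intervals of sizes $k_0,k_1,\dots$. Given a standard tableau $S$, replace each entry $i$ by the pair $(p,c)$, where $i$ lies in interval $p$ and $c$ is the number of descents of $S$ in that interval that are less than $i$. Call the result $\widehat S$. Thus $\widehat S$ carries a cocharge labeling that restarts in each interval. For $T$ standard of the same shape $\lambda$, define
\begin{equation}\label{eq:GH}
G_T^S=\pi_T\,\varepsilon_\lambda\,Q_{w(\widehat S)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:DR}(2)]
Let $N$ be the span of all the $Q_b$. The derivatives of a Vandermonde determinant in $k$ variables span a space of dimension $k!$, so $\dim N=n!$. The space $N$ contains all derivatives of $\Psi$.

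Column operations among the cells with a fixed $q$ show that $\Psi_\downarrow$ is a nonzero multiple of $\Delta_\mu$. So every nonzero derivative of $\Delta_\mu$ by a monomial lies in $N_\downarrow$. Hence $I_\mu^\perp\subseteq N_\downarrow$, and equality holds because both spaces have dimension $n!$. By Lemma \ref{lem:least}, the map $N\to\DR_\mu$ is an isomorphism.

Since $\sum_\lambda(f^\lambda)^2=n!$, it remains to show that the elements $\varepsilon_\lambda Q_{w(\widehat S)}$ span $\varepsilon_\lambda N$. We treat $\varepsilon_\lambda Q_b$ by induction, first on $\sum_ic_i^2$ and then on $b^-$. By Lemma \ref{lem:classical}, we may assume that $b$ is the word of a semistandard tableau. Let $S$ be its standardization.

Along each interval, the second coordinates of $b$ weakly increase, and they strictly increase at the descents of $S$. The tableau $\widehat S$ is the smallest such labeling. So if $b\ne w(\widehat S)$, there are $p$ and $r\ge1$ such that lowering the last $r$ second coordinates in interval $p$ by one gives a semistandard word $b'$ with the same standardization.

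The $r$-th elementary symmetric polynomial in the operators $\partial_{y_i}$ with $u_i=p$ kills $\Psi_u$. Therefore
\[\sum_E\varepsilon_\lambda Q_{b'+E}=0,\]
where $E$ runs over the $r$-subsets of $\{i:u_i=p\}$, and $b'+E$ raises the second coordinates in $E$ by one.

The sum of the squares of the second coordinates of $b'+E$ is largest when $E$ selects $r$ largest entries, as it does for $b$. The only freedom then lies in one horizontal strip of equal entries. In that strip, $b$ raises the rightmost boxes, and these lie in the lowest rows. So every such $E$ satisfies $(b'+E)^-\le b$. The terms with $(b'+E)^-=b$ add up to a positive multiple of $\varepsilon_\lambda Q_b$, and all other terms are covered by the induction hypothesis.
\end{proof}

\section{Future directions and observations}\label{sec:future}

Theorem \ref{thm:J} gives the positive expansion
\[\mathrm{grFrob}_{q,t}\big((J^m/\mm J^m)\otimes\sgn^{m+1}\big)=\sum_Sq^{\deg e_{w(S)}}\,t^{|S|}\,s_{\sh(S)}.\]
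Here $S$ runs over the $h$-tableaux with $n$ boxes for $h(c)=c+m$, and $|S|$ is the sum of the entries of $S$.

The main remaining case of Problem \ref{prob} is to make the bases of Theorem \ref{thm:DR} homogeneous in $\xx$. Gaussian elimination on lowest terms does this for any given $n$, but we have no combinatorial description of the resulting degrees.

Proposition \ref{prop:straight} shows where the difficulty lies. It works modulo all of the $x_i$, so that Lemma \ref{lem:linked} discards every filling whose rows are not chains. The $x_i$ act nontrivially on $\DR_n$ and $\DR_\mu$, and a straightening law for those modules must keep track of such fillings.

It would also be interesting to refine Theorem \ref{thm:Hess} to an explicit basis of $H^*(Y_h)$ that is permuted by the dot action.

\end{document}
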